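\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\ve}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bbeta}{\boldsymbol\beta}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp decay for stochastic scalar conservation laws]
{Sharp decay rates and universal bounds for stochastic scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

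\begin{abstract}
We determine the optimal rate at which periodic pathwise entropy solutions of
scalar conservation laws with Brownian flux approach their mean. If the flux is
genuinely nonlinear with exponent $\theta$, the rate is $t^{-\theta/2}$. It holds
in $L^\infty$, in every dimension, and with constants independent of the
integrable initial datum. The earlier rate, due to Gess and Souganidis, is
$t^{-\theta/(3+\theta)}$ in $L^1$. We also obtain sharp tail and almost sure
estimates, characterize the fluxes for which the invariant measure is unique, and
prove the optimal rate $t^{-\theta}$ for deterministic conservation laws with
smooth flux. The proofs combine an averaging lemma on thin layers of values with
a De Giorgi iteration.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{An overview}
This paper is about the speed of relaxation of solutions to the stochastic scalar
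conservation law
\begin{equation}\label{scl}
\begin{cases}
du+\displaystyle\sum_{i=1}^N\partial_{x_i}A^i(u)\circ d\beta^i_t=0
 &\text{in }\TT^N\times(0,\infty),\\
u=u_0&\text{on }\TT^N\times\{0\},
\end{cases}
\end{equation}
where $\TT^N=\R^N/\Z^N$. Our standing assumptions are
\begin{gather}
\bA=(A^1,\dots,A^N)\in C^2(\R;\R^N),\qquad \ba=(a^1,\dots,a^N):=\bA',\label{a}\\
\bbeta=(\beta^1,\dots,\beta^N)\ \text{is a standard Brownian motion},\label{b}
\end{gather}
and, for a fixed closed interval $\J\subseteq\R$, which may be the whole line,
\begin{equation}\label{id}
u_0\in L^1(\TT^N)\ \text{takes values in }\J .
\end{equation}

The nonlinearity of the flux is measured by constants $\theta\in(0,1]$ and $C_0>0$
such that
\begin{equation}\label{flux}
|\{\xi\in\J:|a^i(\xi)-z|\le\ve\}|\le C_0\ve^\theta
\quad\text{for all }i\in\{1,\dots,N\},\ z\in\R,\ \ve>0.
\end{equation}
When $\J=\R$, this is equivalent to the hypothesis of Gess and Souganidis
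\cite{GS17a}, who require such a bound for the sets
$\{\xi:|(a^i(\xi)\sigma_i-z_i)_{i}|\le\ve\}$ with $\sigma\in S^{N-1}$ and
$z\in\R^N$. To pass from their condition to \eqref{flux}, take for $\sigma$ a
coordinate vector. For the converse, keep only the largest component of $\sigma$.

For the deterministic problem
\begin{equation}\label{det}
\partial_tu+\operatorname{div}\bA(u)=0\ \text{ in }\TT^N\times(0,\infty),
\qquad u(\cdot,0)=u_0,
\end{equation}
the corresponding hypothesis is that of Lions, Perthame and Tadmor \cite{LPT94},
\begin{equation}\label{det-flux}
|\{\xi\in\J:|\ba(\xi)\cdot\sigma-z|\le\ve\}|\le C_0\ve^\theta
\quad\text{for all }\sigma\in S^{N-1},\ z\in\R,\ \ve>0.
\end{equation}

Let $\bar u_0:=\int_{\TT^N}u_0\,dx$. The main theorem of \cite{GS17a} assumes
\eqref{flux} with $\J=\R$, together with $|\bA''(\xi)|\lesssim1+|\xi|^m$. It asserts
that $u(t)\to\bar u_0$ in $L^1$ and that
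\begin{equation}\label{old}
\E\|u(t)-\bar u_0\|_1\lesssim\big(1+\|u_0\|_{2+m}^{2+m}\big)\,
t^{-\frac{\theta}{3+\theta}}\qquad(t\ge1).
\end{equation}
For \eqref{det}, the same paper gives the exponent $\theta/(2+\theta)$. It leaves
open what the optimal rates are and how they compare.

Here we obtain (i)~the optimal rate for \eqref{scl}, in $L^\infty$ and uniformly
in the initial datum, (ii)~the optimal tail and almost sure estimates,
(iii)~a necessary and sufficient condition for the convergence to the mean, and
(iv)~the optimal rate for \eqref{det} when the flux is smooth.

\subsection{The general setting}
We realize $\bbeta$ as the canonical two-sided Brownian motion, with filtration
$(\F_t)$ and Wiener shift $(\vartheta_t)$. Solutions are the pathwise entropy
solutions of Lions, Perthame and Souganidis \cite{LPS13}, recalled in
Section~\ref{sec2}. They are constructed for bounded data and extended to
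$L^1(\TT^N)$ by the contraction property.

The maps $\varphi(t,\omega)u_0:=u(t)$ form a random dynamical system, which
preserves the set $L^1_\kappa$ of integrable functions with mean $\kappa$.
Invariant measures refer to the Markov semigroup $P_tF(u_0):=\E F(u(t))$. The Dirac
mass $\delta_\kappa$ at the constant function $\kappa$ is strongly mixing if
$P_t^*\nu\to\delta_\kappa$ weakly for every probability measure $\nu$ on
$L^1_\kappa$. The set $\{\kappa\}$ is a forward (resp.\ pullback) random attractor
if, for every compact $\mathcal B\subset L^1_\kappa$, the maps $\varphi(t,\omega)$
(resp.\ $\varphi(t,\vartheta_{-t}\omega)$) converge a.s.\ to $\kappa$ in $L^1$,
uniformly on $\mathcal B$.

\subsection{The results}
Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{a}, \eqref{b}, \eqref{id} and \eqref{flux}. There is $c>0$,
depending only on $N$, $\theta$ and $C_0$, such that, for all $t>0$ and $\ve>0$,
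\begin{equation}\label{tail}
\P\big(\|u(t)-\bar u_0\|_\infty>\ve\big)\le32\exp\big(-c\,t\,\ve^{2/\theta}\big).
\end{equation}
Consequently, for each $\ell\ge1$ there is $C=C(N,\theta,C_0,\ell)$ such that, for
all $t>0$,
\begin{equation}\label{moment}
\big(\E\|u(t)-\bar u_0\|_\infty^\ell\big)^{1/\ell}\le C\,t^{-\theta/2},
\end{equation}
and, almost surely,
\begin{equation}\label{lil}
\limsup_{t\to\infty}\Big(\frac{t}{\log\log t}\Big)^{\theta/2}
\|u(t)-\bar u_0\|_\infty\le(4/c)^{\theta/2}.
\end{equation}
\end{thm}

For $\theta=1$, the exponent $1/4$ in \eqref{old} thus becomes $1/2$. No growth
condition is imposed on $\bA$, and the constants involve neither $u_0$ nor any
upper bound on $\bA''$. In particular, integrable data become bounded
instantaneously.

All three estimates are sharp for every $N$ and $\theta$, even for a single datum
and in the $L^1$-norm.

\begin{thm}\label{sharp}
Assume \eqref{b}, fix $\theta\in(0,1]$ and let
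$A^i(\xi)=\frac{\theta}{1+\theta}|\xi|^{1+1/\theta}$ for all $i$. Then \eqref{a} and
\eqref{flux} hold with $\J=\R$, and there is $u_0\in C(\TT^N)$ with $\bar u_0=0$
such that, for $t\ge1$ and $0<\ve<1/8$,
\[
\P(\|u(t)\|_1>\ve)\ge\exp\Big(-\frac{\pi^2}{8}\,t\,(8\ve)^{2/\theta}\Big),
\qquad \E\|u(t)\|_1\gtrsim t^{-\theta/2},
\]
and $\limsup_{t\to\infty}(t/\log\log t)^{\theta/2}\|u(t)\|_1>0$ almost surely.
\end{thm}

The qualitative conclusions of \cite[Theorem 1]{GS17a} require much less than
\eqref{flux}. The next theorem identifies exactly what they require.

\begin{thm}\label{iff}
Assume \eqref{a} and \eqref{b}, and let $\kappa\in\R$. The following are
equivalent.
\begin{enumerate}
\item[(i)] None of $A^1,\dots,A^N$ is affine in a neighborhood of $\kappa$.
\item[(ii)] For every $u_0\in L^1_\kappa$, $\|u(t)-\kappa\|_1\to0$ almost surely
and in expectation.
\item[(iii)] $\delta_\kappa$ is the only invariant probability measure on
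$L^1_\kappa$.
\end{enumerate}
When they hold, $\delta_\kappa$ is strongly mixing and $\{\kappa\}$ is a forward
and pullback random attractor.
\end{thm}

The last result concerns the deterministic equation with bounded data.

\begin{thm}\label{thm:det}
Assume \eqref{a}, \eqref{id} and \eqref{det-flux} with $\J$ compact, and let $u$ be
the entropy solution to \eqref{det}. There is $C$, independent of $u_0$, such
that, for all $t>0$,
\begin{equation}\label{det1}
\|u(t)-\bar u_0\|_\infty\le C\,t^{-\frac{\theta}{2-\theta}}.
\end{equation}
If, in addition, $\bA\in C^{l+1}$ for some integer $l\ge1/\theta$, then
\begin{equation}\label{det2}
\|u(t)-\bar u_0\|_\infty\le C\,t^{-\theta}.
\end{equation}
For every integer $l\ge N$ there is a polynomial flux which satisfies
\eqref{det-flux} with $\J=[-1,1]$ and $\theta=1/l$, and for which
$\sup_{u_0}\|u(t)-\bar u_0\|_1\gtrsim t^{-\theta}$ for $t\ge1$, the supremum being
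over $\J$-valued data.
\end{thm}

We do not claim that \eqref{det1} is optimal for $\theta<1$. It already shows,
however, that for a given exponent $\theta$ the deterministic equation relaxes
strictly faster than the stochastic one. For a given flux the order may be
reversed, because \eqref{flux} can hold with a larger exponent than
\eqref{det-flux}. For example, if $\ba(\xi)=(\xi,\xi^2,\dots,\xi^N)$ and
$\J=[\frac12,\frac32]$, then Theorem~\ref{main} gives the rate $t^{-1/2}$, while the
best uniform rate for \eqref{det} is $t^{-1/N}$; see the end of
Section~\ref{sec6}. In this example the noise accelerates the relaxation as soon
as $N\ge3$.

\subsection{Brief review of related work}
For $N\ge2$, and for general fluxes when $N=1$, the best earlier estimate that we
know of is \eqref{old}. Gess and Souganidis \cite{GS17b} extended their method to
degenerate parabolic-hyperbolic equations, with the exponent $\theta/(4+\theta)$.
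Chouk and Gess \cite{CG19} proved path-by-path regularity estimates. The lack of
an almost sure rate and of an $L^\infty$-estimate in \cite{GS17a} was pointed out
recently by Dong, Huang and Su \cite{DHS26}.

More is known in one dimension under convexity-type assumptions, since the
primitive of $u$ then solves a Hamilton--Jacobi equation. Gassiat and Gess
\cite{GG19}, for the quadratic flux, and Lions and Souganidis \cite{LS20}, for
uniformly convex fluxes, obtained pathwise bounds in terms of reflections of the
driving path. The example behind Theorem~\ref{sharp} is modeled on this
mechanism. Gassiat, Gess, Lions and Souganidis \cite{GGLS24} proved
one-dimensional bounds which are uniform in the initial datum. For convex power
fluxes they found the exponent $\theta/2$, in $L^{1+1/\theta}$. The reduction to a
Hamilton--Jacobi equation is not available for \eqref{scl} when $N\ge2$.

For \eqref{det} with $N=1$ and convex flux, sharp rates go back to Lax
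\cite{L57}; see Bourdarias, Gisclon and Junca \cite{BGJ14} for degenerate convex
fluxes. Engquist and E \cite{EE93} obtained a rate for $N=2$. Convergence without
a rate in any dimension is due to Chen and Frid \cite{CF99}. Dafermos \cite{D13}
and Panov \cite{P13} found necessary and sufficient conditions for it, and
Theorem~\ref{iff} is a stochastic counterpart of their results.

Several of our tools are borrowed. The iteration, and the selection of a layer of
values which $u$ occupies on a small set, come from De Giorgi \cite{DG57}.
Silvestre \cite{S19} brought De Giorgi's iteration to deterministic conservation
laws and deduced $L^\infty$-decay in $\R^N$; see also Golding \cite{G23}. Hsu,
Wang and Wang \cite{HWW17} developed a probabilistic version for uniformly
parabolic equations. The quadratic form $D$ of Section~\ref{sec3} is a Fourier
version of the quantity used by Tartar \cite{T79} and by Golse and Perthame
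\cite{GP13}. The functional in Section~\ref{sec6} is of the type used in
hypocoercivity by Dolbeault, Mouhot and Schmeiser \cite{DMS15}.

The new ingredient is Lemma~\ref{avg}. It says that, on a thin layer of values,
\eqref{scl} damps oscillations like a heat equation whose diffusivities are the
variances of the $a^i$ on the layer. The error is controlled by the measure of
the set where $u$ lies in the layer, with a constant that does not depend on the
flux. Because of this, nothing is lost when the lemma is applied at smaller and
smaller amplitudes.

\subsection{Organization of the paper and notation}
Section~\ref{sec2} collects the facts about pathwise entropy solutions that we use.
Theorems~\ref{main}, \ref{sharp}, \ref{iff} and \ref{thm:det} are proved in
Sections~\ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6} respectively.
Appendix~\ref{app} contains the derivation of the energy inequality behind the
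averaging lemma.

We write $\hat h(n)=\int_{\TT^N}e^{-2\pi in\cdot x}h(x)\,dx$ for $n\in\Z^N$, and
$|E|$ for the Lebesgue measure of $E$. The vector with components $a^i(\xi)z_i$ is
denoted by $\ba(\xi)z$. Finally, $X\lesssim Y$ means $X\le CY$ with $C$ independent
of the time, the solution and the layer under consideration.

\section{Pathwise entropy solutions and their basic properties}\label{sec2}

\subsection{The definition}
To a function $u$ we associate
\[
f(x,\xi,t):=\mathbf 1_{\{u(x,t)>\xi\}}\qquad\text{and}\qquad
U(\xi,t):=\int_{\TT^N}(u(x,t)-\xi)_+\,dx .
\]
In this section $\bbeta$ is any continuous path starting at the origin.

\begin{defn}
A bounded function $u\in C([0,\infty);L^1(\TT^N))$ with $u(0)=u_0$ is a pathwise
entropy solution to \eqref{scl} if there is a nonnegative measure $m$ on
$\TT^N\times\R\times[0,\infty)$, finite on bounded time intervals, with the
following property. For all $0\le s\le t$, $\phi\in C^\infty(\TT^N)$ and
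$\psi\in C^1_c(\R)$, the function
$\zeta(x,\xi,r):=\psi(\xi)\phi(x-\ba(\xi)\bbeta_r)$ satisfies
\begin{equation}\label{kin}
\int(\zeta f)(x,\xi,t)\,dx\,d\xi-\int(\zeta f)(x,\xi,s)\,dx\,d\xi
=-\int_{\TT^N\times\R\times(s,t]}\partial_\xi\zeta\,dm .
\end{equation}
\end{defn}

In \cite{LPS13,GS17a} this identity is written for $f-\mathbf 1_{\{\xi<0\}}$, for
smooth $\psi$, and in the sense of distributions in time. The two forms are
equivalent, because $\int\zeta\,\mathbf 1_{\{\xi<0\}}\,dx\,d\xi$ does not depend on
$r$, smooth functions are dense, and $u$ is continuous in time.

\subsection{The basic properties}
We quote the following from \cite{LPS13}; for the periodic setting see
\cite[Section 2]{GS17a} and \cite[Section 2]{GS17b}.

\begin{prop}\label{wp}
Assume \eqref{a}. For every $u_0\in L^\infty(\TT^N)$ and every continuous path,
\eqref{scl} has a unique pathwise entropy solution. The solution operators
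conserve the mean and are contractions in $L^1(\TT^N)$. For piecewise $C^1$ paths,
$u$ is the usual entropy solution. If $u_0\in BV\cap L^\infty$, then
$u(t)\in L^1(\TT^N)$ depends continuously on the path in $C([0,t];\R^N)$.
\end{prop}

By uniqueness, the solution operators commute with translations and have the
cocycle property. For Brownian paths $u$ is therefore an adapted,
time-homogeneous Markov process.

We also need the distribution of $m$ in $\xi$. Taking $\phi=1$ in \eqref{kin} and
using $\partial_\xi U=-\int f\,dx$, we see that the $\xi$-marginal of $m$ on
$(s,t]$ has density $U(\xi,s)-U(\xi,t)$ up to an additive constant. The constant
is zero, since $m$ is finite and $U$ vanishes for large $\xi$. As $m\ge0$,
\begin{equation}\label{mono}
t\mapsto U(\xi,t)\ \text{is non-increasing for every }\xi .
\end{equation}
The same is true of $\int(\xi-u)_+dx=U(\xi,t)+\xi-\bar u_0$. Hence $u$ takes values
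in $\J$ if $u_0$ does, and both $\|u(t)-\bar u_0\|_1$ and
$\|u(t)-\bar u_0\|_\infty$ are non-increasing. Moreover, for $T>0$ and
$h\in C_c((k,\infty))$,
\begin{equation}\label{mbound}
\int_{\TT^N\times\R\times(0,T]}|h(\xi)|\,dm\le\|h\|_{L^1(\R)}\,U(k,0),\qquad
m(\TT^N\times\R\times(0,T])\le\tfrac12\|u_0\|_2^2 .
\end{equation}

\section{The sharp asymptotic behavior}\label{sec3}

We first prove the averaging lemma. We then show that any estimate of its type
implies decay in $L^\infty$, and finally we combine the two.

\subsection{An averaging lemma on thin layers}
Fix $\psi_0\in C_c^\infty((0,1))$ with $0\le\psi_0\le2$, $\int\psi_0=1$ and
$\int|\psi_0'|\le4$. Given a layer $I=(k,k+\delta)$, set
\[
\psi(\xi):=\frac1\delta\,\psi_0\Big(\frac{\xi-k}{\delta}\Big),\qquad
g=g_I:=\int\psi f\,d\xi,\qquad \bb(\xi):=\ba(\xi)-\int\psi\,\ba\,d\xi .
\]
Then $\|\psi'\|_{L^1(\R)}\le4/\delta$ and
\begin{equation}\label{g}
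\mathbf 1_{\{u\ge k+\delta\}}\le g\le\mathbf 1_{\{u>k\}},\qquad
\|g(t)\|_1\le\frac2\delta\,U(k,0).
\end{equation}
Where $u\notin I$, the function $f$ is constant in $\xi\in I$. Therefore
\begin{equation}\label{fg}
|f(x,\xi,t)-g(x,t)|\le\mathbf 1_{\{u(x,t)\in I\}}\qquad\text{for }\xi\in I.
\end{equation}
Finally, let
\[
\sigma_i:=\Big(\int\psi\,(b^i)^2d\xi\Big)^{1/2}\qquad\text{and}\qquad
q(n)=q_I(n):=4\pi^2\sum_{i=1}^N\sigma_i^2n_i^2 .
\]

\begin{lem}\label{avg}
Assume \eqref{a} and \eqref{b}, and let $u_0\in L^\infty(\TT^N)$. For every layer
$I=(k,k+\delta)$ and all $T,\Theta>0$,
\[
\E\int_0^T\sum_{q(n)\ge\Theta}|\hat g(n,t)|^2\,dt
\le6N\,\E\int_0^T|\{u(t)\in I\}|\,dt+\frac{40}{\Theta\,\delta}\,U(k,0).
\]
\end{lem}

\begin{proof}
Under the transport part of the equation, $|\hat g(n,t)|^2$ decreases on average
at the rate
\begin{equation}\label{D}
D(n,t):=2\pi^2\sum_{i=1}^Nn_i^2\iint\psi(\xi)\psi(\eta)
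\big(a^i(\xi)-a^i(\eta)\big)^2\hat f(n,\xi,t)\overline{\hat f(n,\eta,t)}\,
d\xi\,d\eta .
\end{equation}
More precisely, we prove in Appendix~\ref{app} that, for every real, even
trigonometric polynomial $K$ with $\hat K\ge0$,
\begin{equation}\label{energy}
\E\int_0^T\sum_n\hat K(n)D(n,t)\,dt\le\frac{10}{\delta}\,\|K\|_1\,U(k,0).
\end{equation}

\emph{Step 1: The lower bound for $D$.} Define
\[
V^i:=\sigma_i^{-1}\int\psi\,b^i\,(f-g)\,d\xi,\qquad
W^i:=\sigma_i^{-2}\int\psi\,(b^i)^2(f-g)\,d\xi,
\]
with $V^i=W^i=0$ if $\sigma_i=0$. By \eqref{fg} and the Cauchy--Schwarz inequality,
$|V^i|$ and $|W^i|$ are at most $\mathbf 1_{\{u\in I\}}$. Since $\int\psi b^i=0$,
\[
\int\psi\,b^if\,d\xi=\sigma_iV^i\qquad\text{and}\qquad
\int\psi\,(b^i)^2f\,d\xi=\sigma_i^2(g+W^i).
\]
We may replace $a^i$ by $b^i$ in \eqref{D}. Expanding the square then gives
\[
D=4\pi^2\sum_{i=1}^N\sigma_i^2n_i^2
\Big(|\hat g|^2+\Re\big(\hat W^i\,\overline{\hat g}\big)-|\hat V^i|^2\Big).
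\]
Let $\mathcal R:=\sum_i(|\hat W^i|^2+2|\hat V^i|^2)$. Young's inequality and
Parseval's identity yield
\begin{equation}\label{coercive}
D(n,t)\ge\frac{q(n)}2\big(|\hat g(n,t)|^2-\mathcal R(n,t)\big),\qquad
\sum_n\mathcal R(n,t)\le3N\,|\{u(t)\in I\}| .
\end{equation}

\emph{Step 2: The choice of $K$.} Let $H_s$ be the periodized, possibly
degenerate, Gaussian probability measure with $\hat H_s(n)=e^{-sq(n)}$. Let
$\Phi_j$ be the Fej\'er kernels on $\TT^N$, so that $\|\Phi_j\|_1=1$ and
$0\le\hat\Phi_j\uparrow1$. We take
\begin{equation}\label{K}
K:=\int_0^{1/\Theta}\Phi_j*H_s\,ds .
\end{equation}
Then $\|K\|_1\le1/\Theta$ and $\hat Kq=\hat\Phi_j\,(1-e^{-q/\Theta})\in[0,1]$. By
\eqref{energy} and \eqref{coercive},
\[
\E\int_0^T\sum_n\hat\Phi_j\,\big(1-e^{-q/\Theta}\big)|\hat g|^2\,dt
\le3N\,\E\int_0^T|\{u(t)\in I\}|\,dt+\frac{20}{\Theta\,\delta}\,U(k,0).
\]
We conclude by letting $j\to\infty$ and noting that $1-e^{-1}>1/2$.
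\end{proof}

The nonlinearity of the flux enters only through the next observation.

\begin{lem}\label{var}
If $h:I\to\R$ satisfies $|\{|h|\le\ve\}|\le C_0\ve^\theta$ for all $\ve>0$, then
\[
\int\psi\,h^2\,d\xi\ge\lambda(\delta):=\frac12\Big(\frac{\delta}{4C_0}\Big)^{2/\theta}.
\]
\end{lem}

\begin{proof}
Take $\ve=(\delta/4C_0)^{1/\theta}$. Since $\psi\le2/\delta$, the set
$\{|h|\le\ve\}$ has mass at most $1/2$ for the probability measure $\psi\,d\xi$.
\end{proof}

\subsection{From the averaging lemma to uniform decay}
In this subsection $\bbeta$ is either a Brownian motion or the path
$(t,\dots,t)$. Given $p\ge1$ and $\Lambda>0$, we say that $(\bA,\J)$ has the
property $\mathrm H(p,\Lambda)$ if
\begin{equation}\label{H}
\E\int_0^T\sum_{|n|\ge R}|\hat g_I(n,t)|^2\,dt
\le6N\,\E\int_0^T|\{u(t)\in I\}|\,dt+\frac{\Lambda}{R\,\delta^{p+1}}\,U(k,0)
\end{equation}
for all bounded $\J$-valued data, all layers $I=(k,k+\delta)\subset\J$, all $T>0$
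and all $R\ge1$. Note that $-u$ solves the equation with flux $-\bA(-\,\cdot)$ and
takes values in $-\J$. We call $(-\bA(-\,\cdot),-\J)$ the reflected pair.

\begin{prop}\label{iter}
Assume \eqref{a} and \eqref{id}, and suppose that $(\bA,\J)$ and the reflected
pair have the property $\mathrm H(p,\Lambda)$. There is $c_*=c_*(N,p)>0$ such that,
for all $t,\ve>0$,
\[
\P\big(\|u(t)-\bar u_0\|_\infty>\ve\big)\le32\exp\big(-c_*\,t\,\ve^p/\Lambda\big).
\]
\end{prop}

\begin{proof}
The main point is to find $T_*=T_*(N,p)$ such that, for all $M>0$,
\begin{equation}\label{onestep}
\|u_0-\bar u_0\|_\infty\le M\quad\Longrightarrow\quad
\P\Big(\|u(T_*\Lambda M^{-p})-\bar u_0\|_\infty\le\tfrac34M\Big)\ge\tfrac12 .
\end{equation}
This is done in Steps 1--3, which use only \eqref{H}, \eqref{mono}, the
conservation of the mean and the Markov property. The substitution
$u\mapsto M^{-1}(u(\Lambda M^{-p}\,\cdot)-\bar u_0)$ preserves these properties and
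turns $\Lambda$ into $1$. In those steps we may therefore assume that
\[
\bar u_0=0,\qquad|u|\le1,\qquad\Lambda=1 .
\]
By reflection, it is enough to show that $u(T_*)\le3/4$ with probability at least
$3/4$. This is trivial if $3/4\notin\J$, so we assume that $[0,3/4]\subset\J$.

\smallskip
\emph{Step 1: Smallness in $L^1$ above the level $1/2$.}
Divide $(1/4,1/2)$ into $L$ layers of equal length, and let $I$ be one of them.
Since $u+1\ge0$ has mean $1$, we have $|\{u(t)>1/4\}|\le4/5$. By \eqref{g} and the
Cauchy--Schwarz inequality, $|\hat g_I(0,t)|^2\le\frac45\|g_I(t)\|_2^2$. Hence, for
$t\le T$,
\[
U(\tfrac12,T)\le U(\tfrac12,t)\le|\{u(t)>\tfrac12\}|\le\|g_I(t)\|_2^2
\le5\sum_{n\ne0}|\hat g_I(n,t)|^2 .
\]
We integrate in $t$, apply \eqref{H} with $R=1$, and average over the $L$ disjoint
layers. The result is
\begin{equation}\label{step1}
\E\,U(\tfrac12,T)\le\frac{30N}{L}+\frac{5(4L)^{p+1}}{T}.
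\end{equation}

\smallskip
\emph{Step 2: A superlinear estimate.}
Let $\gamma:=(N(p+2)+1)^{-1}$ and $C_1:=3^N+6N+2^{p+1}$. We claim that, whenever
$0\le k<k+2h\le3/4$,
\begin{equation}\label{step2}
\E\,U(k+2h,h)\le C_1h^{-p-2}\,U(k,0)^{1+\gamma}.
\end{equation}
Set $y:=U(k,0)\le1$. By \eqref{mono} we may assume that $y>0$, and we have
\[
|\{u(t)>k+h\}|\le y/h\qquad\text{for all }t\ge0 .
\]
Divide $(k+h,k+2h)$ into $L$ layers of equal length. For each of them,
$|\hat g_I(n,t)|\le y/h$ by \eqref{g}. There are at most $(3R)^N$ frequencies with
$|n|<R$. Thus, for $t\le h$,
\[
U(k+2h,h)\le\|g_I(t)\|_2^2\le(3R)^N\frac{y^2}{h^2}
+\sum_{|n|\ge R}|\hat g_I(n,t)|^2 .
\]
Averaging over $t\in(0,h)$ and over the layers, we obtain from \eqref{H}
\[
\E\,U(k+2h,h)\le(3R)^N\frac{y^2}{h^2}+\frac{6Ny}{Lh}
+\frac{L^{p+1}y}{R\,h^{p+2}} .
\]
Choose $L=\lceil y^{-\gamma}\rceil$ and $R=y^{-(p+2)\gamma}$. Then $R^Ny=y^\gamma$,
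$1/L\le y^\gamma$ and $L^{p+1}/R\le2^{p+1}y^\gamma$, and \eqref{step2} follows.

\smallskip
\emph{Step 3: The iteration.}
Let $h_j:=2^{-j-4}$ for $j\ge0$ and, with $T_0$ to be chosen, define
\[
k_0:=\tfrac12,\quad k_{j+1}:=k_j+2h_j,\qquad t_0:=T_0,\quad t_{j+1}:=t_j+h_j,
\qquad Y_j:=U(k_j,t_j).
\]
Then $k_j\uparrow3/4$ and $t_j<T_*:=T_0+1$. The Markov property and \eqref{step2}
give, with $C_2:=2^{4(p+2)}C_1$,
\[
\E[Y_{j+1}\mid\F_{t_j}]\le C_2\,2^{(p+2)j}\,Y_j^{1+\gamma}.
\]
Define $B>1$ by $B^\gamma=2^{p+3}$ and $\eta>0$ by $C_2B\eta^\gamma=1/16$, and set
$\eta_j:=\eta B^{-j}$. By Markov's inequality,
\[
\P(Y_j\le\eta_j,\ Y_{j+1}>\eta_{j+1})
\le C_2\,2^{(p+2)j}\,\frac{\eta_j^{1+\gamma}}{\eta_{j+1}}=2^{-j-4}.
\]
Choosing first $L$ and then $T$ in \eqref{step1}, we find $T_0=T_0(N,p)$ such that
$\E Y_0\le\eta/8$, and so $\P(Y_0>\eta_0)\le1/8$. Therefore, with probability at
least $3/4$, $Y_j\le\eta_j$ for all $j$. On this event
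$U(3/4,T_*)\le\inf_jY_j=0$. This proves \eqref{onestep}.

\smallskip
\emph{Step 4: Summation over the amplitudes.}
We return to the original variables and assume first that $u_0$ is bounded. Let
$M_j:=(4/3)^j\ve$, choose $j_0\ge1$ with $\|u_0-\bar u_0\|_\infty\le M_{j_0}$, and
fix an integer $\nu\ge0$. To $j=j_0,j_0-1,\dots,1$ we allot, in this order,
consecutive time intervals of length $(\nu+j)T_*\Lambda M_j^{-p}$.

Suppose that $\|u-\bar u_0\|_\infty\le M_j$ at the beginning of the interval
allotted to $j$. This norm is non-increasing, so \eqref{onestep} and the Markov
property can be applied $\nu+j$ times. Hence, with conditional probability at
least $1-2^{-\nu-j}$, the norm is at most $M_{j-1}$ at the end of the interval.
Since $p\ge1$, the total length of the intervals is at most
\[
T_*\Lambda\ve^{-p}\sum_{j\ge1}(\nu+j)(3/4)^j=3(\nu+4)\,T_*\Lambda\ve^{-p},
\]
whatever the value of $j_0$. It follows that
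$\P(\|u(t)-\bar u_0\|_\infty>\ve)\le2^{-\nu}$ as soon as
$\tau:=t\ve^p/(3T_*\Lambda)\ge\nu+4$. For $\tau\ge5$ we take
$\nu=\lfloor\tau\rfloor-4$ and get the bound $32\cdot2^{-\tau}$, which is trivial
for $\tau<5$. This is the claim, with $c_*=(\log2)/(3T_*)$.

For general $u_0$, let $u^j$ be the solutions whose data are the truncations of
$u_0$ at $\pm j$. Then $u^j(t)-\bar u_0^j\to u(t)-\bar u_0$ in $L^1$ for every path.
The $L^\infty$-norm is lower semicontinuous on $L^1$, so Fatou's lemma completes
the proof.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
By \eqref{flux} and Lemma~\ref{var}, $q_I(n)\ge4\pi^2\lambda(\delta)|n|^2$ for
every layer $I\subset\J$ of length $\delta$. We apply Lemma~\ref{avg} with
$\Theta=4\pi^2\lambda(\delta)R^2$ and use $R^{-2}\le R^{-1}$. This gives
$\mathrm H(p,\Lambda)$ with
\[
p=2/\theta\qquad\text{and}\qquad\Lambda=3(4C_0)^{2/\theta}.
\]
The reflected pair also satisfies \eqref{flux}, so \eqref{tail} follows from
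Proposition~\ref{iter}. Integrating \eqref{tail} against
$\ell\ve^{\ell-1}d\ve$ gives \eqref{moment}.

For $t=2^j$ and $\ve=\ve_j:=(2^{1-j}c^{-1}\log j)^{\theta/2}$, the right hand side
of \eqref{tail} is $32j^{-2}$. By the Borel--Cantelli lemma and monotonicity,
almost surely, for all large $j$ and all $t\in[2^j,2^{j+1}]$,
\[
\|u(t)-\bar u_0\|_\infty\le\ve_j\le\Big(\frac{4\log j}{c\,t}\Big)^{\theta/2}.
\]
Since $\log j/\log\log t\to1$, we obtain \eqref{lil}.\qed

\section{The optimality of the rates}\label{sec4}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $A:=A^1$ and $a:=A'$. Since $1/\theta\ge1$, $A$ is of class $C^2$. The
inverse of $a$ is $a^{-1}(w)=\operatorname{sgn}(w)|w|^\theta$, and so \eqref{flux}
holds with $C_0=2$.

For $\alpha,\mu\ge0$ with $\alpha+\mu>0$, let $w_{\alpha,\mu}$ be the odd,
$1$-periodic function with
\[
w_{\alpha,\mu}(x)=\min\Big(\frac x\alpha,\ \frac{1/2-x}{\mu}\Big)
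\qquad\text{for }0<x<\tfrac12,
\]
where a quotient with zero denominator is $+\infty$. Set
$v_{\alpha,\mu}:=a^{-1}(w_{\alpha,\mu})$.

We claim that $s\mapsto v_{\alpha+s,(\mu-s)_+}$ is an entropy solution to
$\partial_sv+\partial_xA(v)=0$. Indeed, $x/(\alpha+s)$ and $(1/2-x)/(\mu-s)$ both
solve $\partial_sw+w\,\partial_xw=0$. Away from its jumps, $v$ is therefore a
continuous $W^{1,1}_{\rm loc}$ function with
$\partial_sv+a(v)\partial_xv=0$ a.e. For $0<s<\mu$ there is no jump. For $s>\mu$
there is a stationary jump at $x=1/2$, from a positive value down to its
negative, which is an admissible shock because $A$ is even and convex. By the
reflection $x\mapsto1/2-x$, the function $s\mapsto v_{(\alpha-s)_+,\mu+s}$ is an
entropy solution for the flux $-A$.

Take $u_0(x):=v_{1,1}(x_1)$, which is continuous, has bounded variation and has
mean zero. For piecewise linear paths, the two rules above give
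\[
u(x,t)=v_{\alpha_t,\mu_t}(x_1),\qquad
\alpha_t:=\beta^1_t-\min\big(-1,\min_{[0,t]}\beta^1\big),\quad
\mu_t:=\max\big(1,\max_{[0,t]}\beta^1\big)-\beta^1_t .
\]
By Proposition~\ref{wp}, this formula extends to all continuous paths.

The function $|w_{\alpha,\mu}|$ is uniformly distributed between $0$ and
$1/(2\alpha+2\mu)$. With $\beta^*_t:=\max_{[0,t]}|\beta^1|$, it follows that
\begin{equation}\label{lower}
\|u(t)\|_1=\frac{(2\alpha_t+2\mu_t)^{-\theta}}{1+\theta}
\ge\frac18\max(1,\beta_t^*)^{-\theta}.
\end{equation}
Stopping the martingale $e^{\pi^2t/(8r^2)}\cos(\pi\beta^1_t/(2r))$ when
$|\beta^1|$ reaches $r$ shows that $\P(\beta_t^*<r)\ge e^{-\pi^2t/(8r^2)}$. With
$r=(8\ve)^{-1/\theta}>1$, this and \eqref{lower} give the first assertion. The
second follows by taking $\ve=t^{-\theta/2}/16$. The third follows from
\eqref{lower} and Chung's law of the iterated logarithm \cite{C48}, which states
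that $\liminf_{t\to\infty}\beta_t^*\sqrt{(\log\log t)/t}=\pi/\sqrt8$ almost
surely.
\end{proof}

\section{Invariant measures and the random attractor}\label{sec5}

Under condition (i) of Theorem~\ref{iff}, the components of the flux may be
nonlinear on different layers. We therefore use Lemma~\ref{avg} in one direction
at a time.

\begin{proof}[Proof of Theorem \ref{iff}]
We may assume that $\kappa=0$.

\emph{Step 1: (i) implies (ii).} By the contraction property and the monotonicity
of $\|u(t)\|_1$, it suffices to prove that $\E\|u(t)\|_1\to0$ when
$M:=\|u_0\|_\infty<\infty$. Fix $\ve>0$ and set
\[
X(t):=|\{u(t)\ge\ve\}|\cdot|\{u(t)\le-\ve\}| .
\]
Since $\|u\|_1=2\|u_+\|_1=2\|u_-\|_1$, we have
\begin{equation}\label{X}
\|u(t)\|_1\le2\ve+2M\,X(t)^{1/2}.
\end{equation}
By (i), there are pairwise disjoint intervals $I_i\subset(-\ve,\ve)$ such that
$(a^i)'\ne0$ on $I_i$. After relabeling the coordinates, $I_{i+1}$ lies to the left
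of $I_i$. Divide each $I_i$ into $L$ layers $I_{i,1},\dots,I_{i,L}$. As $a^i$ is
strictly monotone on each of them, there is $\Theta>0$ such that
$q_{I_{i,j}}(n)\ge\Theta$ for all $i,j$ and all $n$ with $n_i\ne0$.

Fix $j$ and $t$. For $x,y\in\TT^N$ let $z^i:=(y_1,\dots,y_i,x_{i+1},\dots,x_N)$, so
that $z^0=x$ and $z^N=y$. Suppose that $u(x)\ge\ve$ and $u(y)\le-\ve$, and let
$i\ge1$ be the first index with $u(z^i)\le\inf I_{i,j}$. Then
$u(z^{i-1})\ge\sup I_{i,j}$, and so
$g_{I_{i,j}}(z^{i-1})-g_{I_{i,j}}(z^i)=1$. Integrating in $x$ and $y$, we find
\[
X(t)\le\sum_{i=1}^N\iint|g_{I_{i,j}}(z^{i-1})-g_{I_{i,j}}(z^i)|^2\,dx\,dy
=2\sum_{i=1}^N\sum_{n_i\ne0}|\hat g_{I_{i,j}}(n,t)|^2 .
\]
We apply Lemma~\ref{avg} and average over $j$ to obtain
\[
\limsup_{T\to\infty}\frac1T\,\E\int_0^TX(t)\,dt\le\frac{12N^2}{L}.
\]
As $L$ is arbitrary, the left hand side is zero. By \eqref{X} and Jensen's
inequality, $\lim_{t\to\infty}\E\|u(t)\|_1\le2\ve$, and $\ve$ is arbitrary too.

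\emph{Step 2: The other implications.} If (ii) holds, dominated convergence shows
that $\delta_0$ is strongly mixing, which implies (iii). If (i) fails, some $A^i$
is affine with slope $\alpha$ on an interval $[-\ve,\ve]$. Then
$\ve\sin2\pi(x_i-y-\alpha\beta^i_t)$ is a solution for each $y\in\TT$. Taking $y$
uniformly distributed produces a second invariant measure on $L^1_0$, so (iii)
fails.

\emph{Step 3: The attractor.} Assume (ii) and let $\mathcal B\subset L^1_0$ be
compact. As in \cite{GGLS24}, we enlarge it to a forward invariant compact set.
Let $\mathcal K$ consist of all $v\in L^1_0$ such that
\[
\|v(\cdot+h)-v\|_1\le\sup_{w\in\mathcal B}\|w(\cdot+h)-w\|_1
\qquad\text{for all }h\in\TT^N .
\]
This set contains $\mathcal B$ and is compact by the Kolmogorov--Riesz theorem. It
is mapped into itself by every $\varphi(t,\omega)$, since these maps are
contractions which commute with translations. Covering $\mathcal K$ by finitely
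many small balls, we deduce from (ii) that
$\sup_{v\in\mathcal K}\|\varphi(t,\omega)v\|_1\to0$ almost surely. For each $t$,
the random variable
$\sup_{v\in\mathcal K}\|\varphi(t,\vartheta_{-t}\omega)v\|_1$ has the same law as
the previous supremum. It is non-increasing in $t$, by the cocycle property and
the invariance of $\mathcal K$. Hence it also tends to zero almost surely.
\end{proof}

\section{Rates of convergence for deterministic conservation laws}\label{sec6}

In view of Proposition~\ref{iter}, all that is needed is a substitute for
\eqref{energy}.

\begin{proof}[Proof of Theorem \ref{thm:det}]
\emph{Step 1: The averaging lemma.} Let $I=(k,k+\delta)\subset\J$, with $\psi$, $g$
and $\bb$ as in Section~\ref{sec3}. By \eqref{det-flux} and Lemma~\ref{var},
\[
\Sigma:=\int\psi\,\bb\otimes\bb\,d\xi\ge\lambda(\delta)\,\mathrm{Id}.
\]
Set $\bc:=\Sigma^{-1/2}\bb$ and $\Gamma_I:=\int_I|\bc'|\,d\xi$. Then
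$\int\psi\,\bc=0$ and $\int\psi\,\bc\otimes\bc=\mathrm{Id}$, which imply that
$1\le\sup_I|\bc|\le\Gamma_I$. Define
\[
V:=\int\psi\,\bc\,(f-g)\,d\xi,\qquad W:=\int\psi\,\bc\otimes\bc\,(f-g)\,d\xi .
\]
By \eqref{fg}, $|V\cdot\sigma|$ and $|\sigma\cdot W\sigma|$ are at most
$\mathbf 1_{\{u\in I\}}$ for every unit vector $\sigma$. Hence
$|V|\le\mathbf 1_{\{u\in I\}}$ and, in the Frobenius norm,
$|W|^2\le N\mathbf 1_{\{u\in I\}}$.

For $n\in\Z^N$ let $\nu:=2\pi\Sigma^{1/2}n$ and $\alpha:=2\pi n\cdot\int\psi\,\ba$.
In this section we put $q(n):=|\nu|^2$. Testing the kinetic equation
$\partial_tf+\ba(\xi)\cdot\nabla f=\partial_\xi m$ with $\psi$ and $\psi\bc$ gives
\[
(\partial_t+i\alpha)\hat g+i\nu\cdot\hat V=\hat\mu_0,\qquad
(\partial_t+i\alpha)\hat V+i\nu\,\hat g+i\hat W\nu=\hat\mu_1 .
\]
Here $\mu_0$ and $\mu_1$ are the $(x,t)$-marginals of $-\psi'm$ and
$-(\psi\bc)'m$. By \eqref{mbound}, their total variations are at most
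$4\delta^{-1}U(k,0)$ and $6\Gamma_I\delta^{-1}U(k,0)$ respectively. The functions
$\hat g(n,\cdot)$ and $\hat V(n,\cdot)$ are continuous and of locally bounded
variation, so the product rule applies and yields
\begin{equation}\label{hypo}
\partial_t\Re\big(i\nu\cdot\hat V\,\overline{\hat g}\big)
=D+\Re\big(i\nu\cdot\hat\mu_1\,\overline{\hat g}
+i\nu\cdot\hat V\,\overline{\hat\mu_0}\big),
\end{equation}
where now
\[
D:=q\,|\hat g|^2+\Re\big((\nu\cdot\hat W\nu)\,\overline{\hat g}\big)
-|\nu\cdot\hat V|^2 .
\]
This $D$ satisfies \eqref{coercive} with $\mathcal R:=|\hat W|^2+2|\hat V|^2$,
because $N+2\le3N$.

Let $K$ be given by \eqref{K} with the present $q$, and set
$G:=\Sigma^{1/2}\nabla K$, so that $\hat G=i\nu\hat K$. Since $H_s$ is the
periodization of the Gaussian with covariance $2s\Sigma$, we have
$\|\Sigma^{1/2}\nabla H_s\|_1\le\sqrt{N/(2s)}$, and hence
$\|G\|_1\le\sqrt{2N/\Theta}$.

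We multiply \eqref{hypo} by $\hat K$, sum over $n$ and integrate over $(0,T]$. By
Parseval's identity, the boundary terms are the values of
$\sum_j\int g\,(G_j*V_j)\,dx$ at times $0$ and $T$. By \eqref{g}, each is at most
$2\|G\|_1\delta^{-1}U(k,0)$ in absolute value. Since $|g|,|V|\le1$, the two
remaining terms are bounded by $\|G\|_1$ times the total variations of $\mu_1$ and
$\mu_0$. Altogether,
\[
\int_0^T\sum_n\hat K(n)D(n,t)\,dt
\le\frac{14\,\Gamma_I}{\delta}\sqrt{\frac{2N}{\Theta}}\;U(k,0).
\]
We use this in place of \eqref{energy} in Step 2 of the proof of Lemma~\ref{avg},
with $\Theta=4\pi^2\lambda(\delta)R^2$. For some $C=C(N,\theta,C_0)$, we obtain
\begin{equation}\label{detH}
\int_0^T\sum_{|n|\ge R}|\hat g(n,t)|^2dt\le6N\int_0^T|\{u(t)\in I\}|\,dt
+\frac{C\,\Gamma_I}{R\,\delta^{1+1/\theta}}\,U(k,0).
\end{equation}

\emph{Step 2: The estimate of $\Gamma_I$.} Since $\ba'$ is bounded on $\J$, we have
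$\Gamma_I\lesssim\delta\,\lambda(\delta)^{-1/2}\lesssim\delta^{1-1/\theta}$. Thus
\eqref{detH} gives $\mathrm H(p,\Lambda)$ with $p=2/\theta-1\ge1$ and some
$\Lambda$.

Now let $\ba\in C^l$ with $l\ge1/\theta$, and write $\|\cdot\|_\psi$ for the norm of
$L^2(\psi\,d\xi)$. Fix a unit vector $\sigma$, set $h:=\bb\cdot\sigma$, and let $P$
be the Taylor polynomial of $h$ at $k$ of order $l-1$. Then
\[
\sup_I|h-P|+\delta\sup_I|h'-P'|\lesssim\delta^l\lesssim\delta^{1/\theta}
\lesssim\|h\|_\psi ,
\]
where we used $\delta\le|\J|$ and Lemma~\ref{var}. By scaling and the equivalence
of norms on polynomials of degree less than $l$, we have
$\delta\sup_I|P'|\lesssim\|P\|_\psi$. It follows that
$\delta\sup_I|h'|\lesssim\|h\|_\psi$. This inequality is homogeneous in $\sigma$, so
it applies to each component of $\bc$ and gives $\Gamma_I\lesssim1$. Thus
$\mathrm H(p,\Lambda)$ holds with $p=1/\theta$ and some $\Lambda$.

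In both cases the reflected pair satisfies the same hypotheses. For
$\ve=(4\Lambda/(c_*t))^{1/p}$, Proposition~\ref{iter} shows that the deterministic
event $\{\|u(t)-\bar u_0\|_\infty>\ve\}$ has probability at most $32e^{-4}<1$, so
it does not occur. This proves \eqref{det1} and \eqref{det2}.

\emph{Step 3: Optimality.} Let $l\ge N$ and
$\ba(\xi)=(\xi^l,\xi,\dots,\xi^{N-1})$. For $|\sigma|=1$ and $z\in\R$, the
nonconstant coefficients of the polynomial $P:=\ba\cdot\sigma-z$ form a unit
vector, so $\sup_{[-1,1]}|P|\gtrsim1$. The Remez inequality
\[
\sup_{[-1,1]}|P|\le(8/|E|)^l\sup_E|P|\qquad\text{for measurable }E\subset[-1,1]
\]
then gives \eqref{det-flux} with $\theta=1/l$. By the method of characteristics,
the solution with datum $\ve\sin2\pi x_1$ is classical as long as
$2\pi l\ve^lt<1$, and until then $\|u(t)\|_1=2\ve/\pi$. Given $t\ge1$, it remains to
take $\ve=(4\pi lt)^{-1/l}$.
\end{proof}

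We finally justify the example given after Theorem~\ref{thm:det}. For
$\ba(\xi)=(\xi,\dots,\xi^N)$ on $[\frac12,\frac32]$, no $(a^i)'$ vanishes, so
\eqref{flux} holds with $\theta=1$. As in Step 3, \eqref{det-flux} holds with
$\theta=1/N$. There is $n\in\Z^N$ with $n\cdot\ba(\xi)=(\xi-1)^N-(-1)^N$. The
solution to \eqref{det} with datum $1+\ve\sin(2\pi n\cdot x)$ is then classical as
long as $2\pi N\ve^Nt<1$, so the uniform rate $t^{-1/N}$ cannot be improved.

\appendix

\section{The derivation of the energy inequality}\label{app}

We prove \eqref{energy}. Only the finitely many $n$ with $\hat K(n)\ne0$ play a
role. The constants implicit in $O(\cdot)$ are deterministic and may depend on
$\bA$, $I$ and $K$. Set
\[
\mathcal E(t):=\sum_n\hat K(n)|\hat g(n,t)|^2=\int_{\TT^N}g(t)\,\big(K*g(t)\big)\,dx .
\]
Then $\mathcal E\ge0$ and, by \eqref{g},
$\mathcal E(0)\le2\|K\|_1\delta^{-1}U(k,0)$.

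For $s<t$, let $o_{s,t}$ be the oscillation of $\bbeta$ on $[s,t]$. Let $m_{s,t}$
be the mass of $m$ on the time interval $(s,t]$, and let $\mu_{s,t}$ be the
$x$-marginal of $-\psi'(\xi)\,m$ on that interval. Define
\[
F_{s,t}(n):=\int\psi(\xi)\,e^{-2\pi in\cdot\ba(\xi)(\bbeta_t-\bbeta_s)}
\hat f(n,\xi,s)\,d\xi .
\]

\emph{Step 1: A pathwise bound.} For a fixed path, we use \eqref{kin} with
$\phi(x)=e^{-2\pi in\cdot x}$ and with $\psi$ replaced by
$\psi\,e^{-2\pi in\cdot\ba\bbeta_t}\in C_c^1$. This gives
\begin{align*}
\hat g(n,t)-F_{s,t}(n)
&=-\int_{\TT^N\times\R\times(s,t]}e^{-2\pi in\cdot x}\,\partial_\xi
\Big(\psi(\xi)e^{-2\pi in\cdot\ba(\xi)(\bbeta_t-\bbeta_r)}\Big)dm(x,\xi,r)\\
&=\hat\mu_{s,t}(n)+O(o_{s,t}\,m_{s,t}).
\end{align*}
We also have $|\hat g|,|F_{s,t}|\le1$, $F_{s,t}(n)=\hat g(n,s)+O(o_{s,t})$ and
$\hat\mu_{s,t}(n)=O(m_{s,t})$. The identity
$|z|^2-|w|^2=\Re\big((z-w)\overline{(z+w)}\big)$ therefore yields
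\[
|\hat g(n,t)|^2-|F_{s,t}(n)|^2
=\Re\Big(\hat\mu_{s,t}(n)\,\overline{\big(\hat g(n,t)+\hat g(n,s)\big)}\Big)
+O(o_{s,t}\,m_{s,t}).
\]
After multiplication by $\hat K(n)$ and summation, the main term becomes
\[
\int_{\TT^N}K*\big(g(t)+g(s)\big)\,d\mu_{s,t}
\le2\|K\|_1\int_{\TT^N\times\R\times(s,t]}|\psi'|\,dm .
\]
Let $t_j:=jT/L$ for $j=0,\dots,L$. Summing over the intervals $(t_j,t_{j+1}]$ and
using \eqref{mbound}, we obtain
\begin{equation}\label{pathwise}
\sum_{j=0}^{L-1}\Big(\mathcal E(t_{j+1})-\sum_n\hat K(n)|F_{t_j,t_{j+1}}(n)|^2\Big)
\le\frac8\delta\|K\|_1U(k,0)+O\Big(\|u_0\|_2^2\max_jo_{t_j,t_{j+1}}\Big).
\end{equation}

\emph{Step 2: The expectation.} The increment $\bbeta_t-\bbeta_s$ is Gaussian and
independent of $\F_s$, while $f(s)$ is $\F_s$-measurable. Hence
\begin{align*}
\E\big[|F_{s,t}(n)|^2\mid\F_s\big]
&=\iint\psi(\xi)\psi(\eta)\,
e^{-2\pi^2(t-s)\sum_in_i^2(a^i(\xi)-a^i(\eta))^2}
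\hat f(n,\xi,s)\overline{\hat f(n,\eta,s)}\,d\xi\,d\eta\\
&=|\hat g(n,s)|^2-(t-s)D(n,s)+O\big((t-s)^2\big).
\end{align*}
The expectation of the left hand side of \eqref{pathwise} is therefore
\[
\E\,\mathcal E(T)-\mathcal E(0)
+\frac TL\sum_{j=0}^{L-1}\E\sum_n\hat K(n)D(n,t_j)+O(T^2/L).
\]
The function $D(n,\cdot)$ is bounded by a deterministic constant, and it is
continuous because $u\in C([0,T];L^1(\TT^N))$. Thus the Riemann sums converge as
$L\to\infty$. Moreover, $\E\max_jo_{t_j,t_{j+1}}\to0$ by dominated convergence. We
conclude that
\[
\E\int_0^T\sum_n\hat K(n)D(n,t)\,dt\le\mathcal E(0)+\frac8\delta\|K\|_1U(k,0)
\le\frac{10}\delta\|K\|_1U(k,0),
\]
which is \eqref{energy}.\qed

\begin{thebibliography}{99}

\bibitem{BGJ14} C. Bourdarias, M. Gisclon and S. Junca, Fractional $BV$ spaces and
applications to scalar conservation laws, \emph{J. Hyperbolic Differ. Equ.} 11
(2014); arXiv:1302.1650.

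\bibitem{CF99} G.-Q. Chen and H. Frid, Decay of entropy solutions of nonlinear
conservation laws, \emph{Arch. Ration. Mech. Anal.} 146 (1999).

\bibitem{CG19} K. Chouk and B. Gess, Path-by-path regularization by noise for
scalar conservation laws, \emph{J. Funct. Anal.} 277 (2019); arXiv:1708.00823.

\bibitem{C48} K. L. Chung, On the maximum partial sums of sequences of independent
random variables, \emph{Trans. Amer. Math. Soc.} 64 (1948).

\bibitem{D13} C. M. Dafermos, Long time behavior of periodic solutions to scalar
conservation laws in several space dimensions, \emph{SIAM J. Math. Anal.} 45
(2013).

\bibitem{DG57} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle
estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} (3) 3
(1957).

\bibitem{DMS15} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear
kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).

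\bibitem{DHS26} Z. Dong, F. Huang and H. Su, On the stability of rarefaction for
stochastic viscous conservation law, arXiv:2606.24167.

\bibitem{EE93} B. Engquist and W. E, Large time behavior and homogenization of
solutions of two-dimensional conservation laws, \emph{Comm. Pure Appl. Math.} 46
(1993).

\bibitem{GG19} P. Gassiat and B. Gess, Regularization by noise for stochastic
Hamilton--Jacobi equations, \emph{Probab. Theory Related Fields} 173 (2019);
arXiv:1609.07074.

\bibitem{GGLS24} P. Gassiat, B. Gess, P.-L. Lions and P. E. Souganidis, Long-time
behaviour of stochastic Hamilton--Jacobi equations, \emph{J. Funct. Anal.} 286
(2024); arXiv:2211.12099.

\bibitem{GS17a} B. Gess and P. E. Souganidis, Long-time behavior, invariant
measures and regularizing effects for stochastic scalar conservation laws,
\emph{Comm. Pure Appl. Math.} 70 (2017). Statements are quoted from
arXiv:1411.3939.

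\bibitem{GS17b} B. Gess and P. E. Souganidis, Stochastic non-isotropic degenerate
parabolic-hyperbolic equations, \emph{Stochastic Process. Appl.} 127 (2017);
arXiv:1611.01303.

\bibitem{G23} W. Golding, Nonlinear asymptotic stability in $L^\infty$ for
Lipschitz solutions to scalar conservation laws, arXiv:2303.04950.

\bibitem{GP13} F. Golse and B. Perthame, Optimal regularizing effect for scalar
conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{HWW17} E. P. Hsu, Y. Wang and Z. Wang, Stochastic De Giorgi iteration and
regularity of stochastic partial differential equations, \emph{Ann. Probab.} 45
(2017).

\bibitem{L57} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm.
Pure Appl. Math.} 10 (1957).

\bibitem{LPS13} P.-L. Lions, B. Perthame and P. E. Souganidis, Scalar conservation
laws with rough (stochastic) fluxes, \emph{Stoch. Partial Differ. Equ. Anal.
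Comput.} 1 (2013).

\bibitem{LPT94} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of
multidimensional scalar conservation laws and related equations, \emph{J. Amer.
Math. Soc.} 7 (1994).

\bibitem{LS20} P.-L. Lions and P. E. Souganidis, New regularity results and long
time behavior of pathwise (stochastic) Hamilton--Jacobi equations, \emph{Res.
Math. Sci.} 7 (2020); arXiv:1909.05672.

\bibitem{P13} E. Yu. Panov, On decay of periodic entropy solutions to a scalar
conservation law, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).

\bibitem{S19} L. Silvestre, Oscillation properties of scalar conservation laws,
\emph{Comm. Pure Appl. Math.} 72 (2019); arXiv:1708.03401.

\bibitem{T79} L. Tartar, Compensated compactness and applications to partial
differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium, Vol. IV}, Pitman, 1979.

\end{thebibliography}

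\end{document}
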